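\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}\def\A{{\mathfrak A}}
\def\cC{{\cal C}}\def\cG{{\cal G}}\def\cL{{\cal L}}\def\cT{{\cal T}}
\def\cV{{\cal V}}\def\cX{{\cal X}}\def\cD{{\cal D}}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}

\title{Classification of Integrable Nonabelian\\ Differential-Difference Equations of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify, in every order, the polynomial evolutionary differential-difference equations (D$\Delta$Es) on a free associative algebra that are skew-symmetric, genuinely nonlinear and have a nontrivial symmetry. Each of them belongs to one of four explicit series of hierarchies built from two-term Lax operators, or to a stretched version of one of two exceptional hierarchies. In particular, one symmetry implies infinitely many. We also describe the admissible linear terms. Earlier classifications covered quasi-linear equations of orders $(-n,n)$ with $n\le3$.
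\end{abstract}

\section{Introduction}
In \cite{NW}, Novikov and Wang carried the perturbative symmetry approach of \cite{MNW} over to equations
\begin{equation}\label{eq}
u_t=f(u_{-n},\dots,u_n)
\end{equation}
on a free associative algebra, and listed the integrable skew-symmetric quasi-linear equations for $n=1,2,3$. Their method treats one order at a time. They conjectured that the equations found belong to infinite families, and left open the description of admissible linear terms and the non-quasi-linear case.

For scalar homogeneous polynomial PDEs, classifications in all orders are due to Sanders and Wang \cite{SW} and, on associative algebras, to Olver and Wang \cite{OW}. They rest on divisibility properties of symbols. For abelian lattices, Yamilov classified the equations with $n=1$ \cite{Yam}, Garifullin, Yamilov and Levi treated a quasi-linear class with $n=2$ \cite{GYL}, and Adler found necessary conditions for any $n$ \cite{Adler}.

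In this paper we classify the skew-symmetric equations \eqref{eq} for all $n$. We do not assume quasi-linearity, and we require only one nontrivial symmetry. We do add one hypothesis to those of \cite{NW}: the speed of long waves on a constant background must depend on the background. All the equations listed in \cite{NW} have this property.

The main tool is a symbolic representation in which the backgrounds on the left and on the right of a perturbation are independent. It turns the symmetry condition into differential equations for the dispersion law. The idea of passing from a resonance identity to differential equations goes back to Zakharov and Schulman \cite{ZS}. The two-term Lax operators that emerge are those of Bogoyavlensky \cite{Bog} and their variants; see \cite{Kup} for the general theory, \cite{Car} for arbitrary exponents in the abelian case, and \cite{BI} for Miura maps built from eigenfunctions. Our main contribution is the proof that the resulting list is complete.

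Section \ref{s2} introduces the symbols and Section \ref{s3} the basic hierarchies. In Section \ref{s4} we find all dispersion laws (Theorem \ref{disp}). In Section \ref{s5} we show that a hierarchy is determined by its dispersion laws and a finite combinatorial invariant. Section \ref{s6} contains the classification (Theorem \ref{main}). One of the equations it produces is
\[
u_t=(S^4-cS^3+cS^2-S)(w_{-5}w_{-4}\cdots w_0),\qquad w=u_{-1}+cu+u_1,\quad c^2=c+1 ,
\]
where $S$ is the shift operator.

\section{Symbolic representation on constant backgrounds}\label{s2}
Let $\A=\C\langle u_i,\ i\in\Z\rangle$, $u=u_0$ and $Su_i=u_{i+1}$. Let $\cD_f$ be the derivation with $\cD_fu_i=S^if$, and put $[f,g]=\cD_fg-\cD_gf$. An element $g$ is a \emph{symmetry} of $f$ if $[f,g]=0$, and $f$ is \emph{integrable} if it has symmetries of arbitrarily high order. The anti-automorphisms $T$ and $\cT$ are given by $Tu_i=u_i$ and $\cT u_i=u_{-i}$. We call $f$ \emph{skew-symmetric} if $\cT f=-f$.

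Define $\hat f_l(x_1,\dots,x_l;a_0,\dots,a_l)$ as the $(0,l)$ entry of $f$ evaluated on the matrices
\[
u_i={\rm diag}(a_0,\dots,a_l)+\textstyle\sum_{j=1}^lx_j^iE_{j-1,j}.
\]
This is the usual calculus of noncommutative functions \cite{KV}. When all $a_j=c$, it is the symbol, in the sense of \cite{NW}, of the part of degree $l$ of $f(u+c)$. So the $\hat f_l$ determine $f$. The following rules are checked on monomials. First,
\begin{equation}\label{dd}
\hat f_l|_{x_1=1}=\frac{\hat f_{l-1}(x_2,\dots;a_0,a_2,\dots)-\hat f_{l-1}(x_2,\dots;a_1,a_2,\dots)}{a_0-a_1},
\end{equation}
and similarly at $x_l=1$. Second, $\cT$ reverses the order of the $x_j$ and of the $a_j$, and inverts the $x_j$. Third, the $l$-th symbol of $\cD_fg$ is
\begin{equation}\label{chain}
\sum_{0\le i\le j\le l}\hat g_{l-j+i+1}(\dots,x_i,\,x_{i+1}\cdots x_j,\,x_{j+1},\dots;\dots,a_i,a_j,\dots)\,\hat f_{j-i}(x_{i+1},\dots,x_j;a_i,\dots,a_j).
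\end{equation}

We call $\omega(x;a,b)=\hat f_1$ the \emph{dispersion law} of $f$, and write $\Omega=\hat g_1$. Put $D=x\partial_x$ and
\[
v_\omega(a)=D\omega(1;a,a),\qquad
G_l^\omega=\omega(x_1\cdots x_l;a_0,a_l)-\textstyle\sum_j\omega(x_j;a_{j-1},a_j).
\]
Thus $v=v_\omega$ is the long wave speed. If $\hat f_0=\hat g_0=0$, then $\omega$ and $\Omega$ vanish at $x=1$, the first symbol of $[f,g]$ is zero, and for $l\ge2$
\begin{equation}\label{br}
\widehat{[f,g]}_l=G_l^\Omega\hat f_l-G_l^\omega\hat g_l+(\text{terms bilinear in symbols of index }2,\dots,l-1).
\end{equation}
For $l=2$ we write the arguments as $(x,y;a,b,c)$ and put $z=xy$.

We call $f$ \emph{regular} if $\hat f_0=0$, $v$ is not constant, and for some $n\ge1$ the element $f$ involves only $u_{-n},\dots,u_n$ while $\omega$ contains both $x^n$ and $x^{-n}$.

\begin{Lem}\label{basic}
Let $g$ be a symmetry of a regular $f$.
\begin{enumerate}
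\item $\hat g_0=0$. If $\Omega=0$ then $g=0$. If the exponents of $x$ in $\Omega$ lie in $[-n',n']$, then $g$ involves only $u_{-n'},\dots,u_{n'}$.
\item We have $\partial_a\Omega=U\partial_a\omega$ and $\partial_b\Omega=U'\partial_b\omega$, where
\[
U=\frac{D\Omega-v_\Omega(a)}{D\omega-v(a)},\qquad U'=\frac{D\Omega-v_\Omega(b)}{D\omega-v(b)} .
\]
\item If $g\notin\C f$, then $U$ depends on $x$ and $U\ne U'$.
\end{enumerate}
\end{Lem}
\begin{proof}
The first symbol of $[f,g]=0$ gives $\hat g_0(a)\partial_a\omega+\hat g_0(b)\partial_b\omega=0$. Applying $D$ at $x=1$, $a=b$, we get $\hat g_0v'=0$. The rest of part 1 follows from \eqref{br} by induction on $l$, since $G_l^\omega$ has extreme exponents $\pm n$ in each $x_j$.

For part 2, put $a=b$ in $G_2^\Omega\hat f_2=G_2^\omega\hat g_2$, differentiate in $x$ at $x=1$ and use \eqref{dd}. Then do the same with $b=c$ and $y$.

Suppose that $U$ is independent of $x$. Comparing constant terms gives $U=v_\Omega(a)/v(a)$, and then $\Omega=U\omega$. By part 2, $U$ is constant, and by part 1, $g=Uf$. Finally, $U=U'$ would give $U=(v_\Omega(a)-v_\Omega(b))/(v(a)-v(b))$, which is independent of $x$.
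\end{proof}

\section{Two-term Lax hierarchies}\label{s3}
\subsection{Spectral data}
\emph{Spectral data} consist of positive integers $\alpha,\beta$ and polynomials $A,B$, each taken up to a nonzero constant factor, of the form
\[
(A,B)=(\varphi,1)\quad\text{(type I)},\qquad (A,B)=(\varphi,\gamma-\varphi)\quad\text{(type II)} .
\]
Here $\gamma\in\C$ and $k=\deg\varphi\ge1$. Put $N=\alpha+\beta$, $d=\gcd(\alpha,\beta)$ and $(\alpha_0,\beta_0,N_0)=(\alpha,\beta,N)/d$. Let $\mu_i$ be the group of $i$-th roots of unity. Write $A_a=A(a)$ and
\[
L(a,p)=A_ap^\alpha+B_ap^{-\beta},\qquad \pi(a,p)=A_ap^\alpha .
\]
For $x=p/q$, the equation $L(a,p)=L(b,q)$ reads
\begin{equation}\label{qN}
q^N=\frac{B_b-B_ax^{-\beta}}{A_ax^\alpha-A_b}.
\end{equation}
Hence $p^N$, $q^N$ and $\lambda=L^{N_0}$ are rational functions of $(x;a,b)$. The numerator and denominator in \eqref{qN} are coprime and the poles are simple, so this equation is irreducible. Therefore the smooth curve $\cC:\ L(a,p)=\ell$, over the algebraic closure of $\C(\ell)$, is irreducible.

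Points of $\cC$ are written $s_1=(a,p)$, $s_2=(b,q)$, $s_3=(c,r)$, and subscripts $1,2,3$ denote evaluation at these points. With $x=p/q$ and $y=q/r$, a triple of points gives a zero of
\[
R=(A_az^\alpha-A_c)(B_by^{-\beta}-B_c)-(B_az^{-\beta}-B_c)(A_by^\alpha-A_c).
\]
Conversely, a generic point of any component of $R=0$ determines $r^N$ by \eqref{qN}, and so comes from a triple for some $\ell$. Since also $\partial_aR\ne0$ at $x=1$, $a=b$, the Laurent polynomial $R$ is irreducible.

For $j\ge1$, let $\Omega_j$ be the Laurent polynomial in $x$ determined by
\[
\Omega_j|_{x=1}=0,\qquad \Omega_j=\lambda^j+O(1)\ \ (x\to\infty),\qquad \Omega_j=-\lambda^j+O(1)\ \ (x\to0).
\]
Its leading term is $(A_a^{\beta_0}B_b^{\alpha_0}x^{\alpha\beta/d})^j$, and $\Omega_j(1/x;b,a)=-\Omega_j(x;a,b)$. Let $\cV$ be the span of the $\Omega_j$ over $\C$.

\subsection{The hierarchies}
Fix $\epsilon=\pm1$. For $\epsilon=1$ put $\sigma_1=\sigma_2=1$. For $\epsilon=-1$ let $\sigma_1,\sigma_2$ be anticommuting $2\times2$ matrices with $\sigma_i^2=1$, which commute with $S$ and with the field $w$. Consider
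\[
\cL=\sigma_1wS^\alpha+\sigma_2S^{-\beta}\quad\text{(type I)},\qquad
\cL=\sigma_1wS^\alpha+\sigma_2(\gamma-w)S^{-\beta}\quad\text{(type II)},
\]
where $\gamma=0$ if $\epsilon=-1$. Put $\Theta=\sigma_2\sigma_1S^N$, so that $\sigma_1S^\alpha=\sigma_2S^{-\beta}\Theta$. Choose a sequence $C=(C_i)$ of invertible constant matrices with $\Theta C=C$, taking $C_i=1$ if $\epsilon=1$. Let $J=jN_0$ if $\epsilon=1$, and $J=2jN_0$ if $\epsilon=-1$. Then $\cL^J=\sum K_i\Theta^i$ with $K_i\in\C\langle w_i\rangle$. Put
\[
M=\sum_{i>0}K_i\Theta^i,\quad V=K_0\quad\text{(type I)};\qquad
M=\sum_{i>0}K_i(\Theta^i-1),\quad V=\sum_{i\ge0}K_i\quad\text{(type II)}.
\]

\begin{Pro}\label{flows}
The equations $\cL_t=[M,\cL]$, $j\ge1$, define commuting flows
\begin{equation}\label{base}
w_t=wS^\alpha(V)-Vw ,
\end{equation}
which involve only $w_{-n},\dots,w_n$ with $n=J\alpha\beta/N$. In type I we also have $w_t=(\epsilon-S^{-\beta})K_1$.
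\end{Pro}
\begin{proof}
The operator $M$ has only non-negative powers of $\Theta$, and $M-\cL^J=-V-\sum_{i<0}K_i\Theta^i$. So $[M,\cL]$ contains only $\sigma_1S^\alpha$ and $\sigma_2S^{-\beta}$, and the coefficient of the former is as stated. In type I the latter is absent. In type II the two coefficients add up to zero, because $MC=0$ and $\cL C=\gamma C$. In both types $M$ is the projection of $\cL^J$ onto a subalgebra along the subalgebra of non-positive powers of $\Theta$, so the flows commute by the standard argument \cite{Kup}.

Each $K_i$ is a sum over paths with $J\beta/N+i$ steps $\alpha$ and $J\alpha/N-i$ steps $-\beta$. This bounds the order in type I. In type II use $V=\gamma^J-\sum_{i<0}K_i$ for the upper bound. For the lower bound use $w_t=V'(\gamma-w)-(\gamma-w)S^{-\beta}(V')$ with $V'=\sum_{i>0}K_i$.
\end{proof}

Now let the background value of $w$ be a non-constant polynomial in $a$. On this background $\cL$, $\chi=\partial\cL/\partial w$ and $M$ act on the sequence $p^i$ as constant matrices, and $M$ is scalar. For $\epsilon=1$ put $L=\cL$ and $\langle Y\rangle_{12}=Y$. For $\epsilon=-1$ put $L=\cL^2$ and $\langle Y\rangle_{12}=\cL_1Y+Y\cL_2$. In both cases $L$ is the scalar function $L(a,p)$ of some spectral data. \emph{For $\epsilon=-1$ the exponents of these data are twice those of $\cL$, and $A,B$ are squares.} From now on $\alpha,\beta$ refer to the data unless stated otherwise. Put $I_{12}=\langle\chi_2\rangle_{12}$.

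\begin{Pro}\label{symb}
The $j$-th flow $f$ has dispersion law $\Omega_j=M_1-M_2$. On $\cC^3$, the function $Q=R\hat f_2/G_2^{\Omega_j}$ satisfies
\begin{equation}\label{QI}
Q\,I_{13}=-r^{\beta-\alpha}(\pi_1-\pi_3)\,I_{12}I_{23}.
\end{equation}
\end{Pro}
\begin{proof}
The flow vanishes on constants because $M$ is scalar there. Let $\omega$ be its dispersion law, let $\omega',\omega''$ be its values at $(x;a,b)$ and $(y;b,c)$, and put $h=\hat f_2/G_2^\omega$. Adding
\[
x^ie^{\omega't}E_{01}+y^ie^{\omega''t}E_{12}-hz^ie^{(\omega'+\omega'')t}E_{02}
\]
to the diagonal background gives an exact solution $w_i$. For generic $r$ put $q=yr$ and $p=zr$. At $t=0$ the equation $\cL\Upsilon=\Upsilon\cL_3$ has a unique solution of the form $\Upsilon_i=(\Upsilon'p^i,\Upsilon''q^i,r^i)^{\rm T}$, namely
\[
\Upsilon''=-\frac{I_{23}}{L_2-L_3},\qquad \Upsilon'=\frac{\langle h\chi_3-\chi_2\Upsilon''\rangle_{13}}{L_1-L_3}.
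\]
By the Lax equation and uniqueness, $\Upsilon_t=(M-M_3)\Upsilon$. The residue of the middle row at $L_2=L_3$ gives $\omega''=M_2-M_3$. This part does not involve $h$. As $x\to\infty$ in \eqref{qN}, we have $p\to\infty$ and $q\to0$, and conversely as $x\to0$. Hence $\omega=\Omega_j$.

The residue of the top row at $L_1=L_3$ gives $G_2^\omega\,{\rm res}\,\Upsilon'=0$. So at that value of $r$
\[
hI_{13}=-\frac{\langle\chi_2I_{23}\rangle_{13}}{L_2-L_3},\qquad L_2-L_3=\frac{R}{r^{\beta-\alpha}(\pi_1-\pi_3)}.
\]
On $R=0$ we have $\langle\chi_2I_{23}\rangle_{13}=I_{12}I_{23}$. For $\epsilon=-1$ this follows from $\cL_2I_{23}=I_{23}\cL_3$.
\end{proof}

For $\epsilon=1$ and background $w=\varphi(a)$ we denote $Q$ by $Q_0$. The proof gives
\begin{equation}\label{Q0}
Q_0=\begin{cases}-y^\alpha(1-z^{-\beta})&\text{(I)},\\ y^{-\beta}(A_az^\alpha-A_c)-y^\alpha(B_c-B_az^{-\beta})&\text{(II)},\end{cases}
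\qquad Q_0|_{\cC^3}=-r^{\beta-\alpha}(\pi_1-\pi_3)\chi(q),
\end{equation}
where $\chi(q)=q^\alpha$ in type I and $\chi(q)=q^\alpha-q^{-\beta}$ in type II.

On $\cC$, the function $\theta=-d\log p/da=(A'p^N+B')/(\alpha Ap^N-\beta B)$ is a non-degenerate M\"obius function of $p^N$. Differentiation along the two factors of $\cC\times\cC$ is given by $X=\partial_a-\theta_1D$ and $Y=\partial_b+\theta_2D$. By Proposition \ref{symb}, every $\Omega\in\cV$ has the form $H(s_1)-H(s_2)$. So $X\Omega$ and $Y\Omega$ can be computed on the diagonal, which gives
\begin{equation}\label{wh}
\partial_a\Omega=\theta_1(D\Omega-v_\Omega(a)),\qquad \partial_b\Omega=-\theta_2(D\Omega-v_\Omega(b)).
\end{equation}
If $v_\Omega$ is constant, then $\Omega-v_\Omega\log x$ is locally constant on $\cC\times\cC$, which forces $\Omega=0$. Thus \emph{$v_\Omega$ is non-constant for every nonzero $\Omega\in\cV$}.

\section{Admissible linear terms}\label{s4}
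\begin{The}\label{disp}
Let $f$ be regular and skew-symmetric, with a symmetry $g\notin\C f$. After replacing $f$ by $Tf$ if necessary, there are spectral data, determined by $\omega$, such that the dispersion law of every symmetry of $f$ lies in $\cV$.
\end{The}
\begin{proof}
\emph{Step 1: two commuting vector fields.} On $K=\C(x,a,b)$ define
\[
\theta=\frac{\partial_a\omega}{D\omega-v(a)},\quad \vartheta=-\frac{\partial_b\omega}{D\omega-v(b)},\quad X=\partial_a-\theta D,\quad Y=\partial_b+\vartheta D .
\]
By Lemma \ref{basic}, every symmetry satisfies $X\Omega=-\theta v_\Omega(a)$ and $Y\Omega=\vartheta v_\Omega(b)$. Applying $[X,Y]=(X\vartheta+Y\theta)D$ to $\Omega$ gives
\[
(Y\theta)(D\Omega-v_\Omega(a))+(X\vartheta)(D\Omega-v_\Omega(b))=0 .
\]
This holds for both $f$ and $g$, and $U\ne U'$. Hence $Y\theta=X\vartheta=0$ and $[X,Y]=0$.

\emph{Step 2: the spectral parameter.} Skew-symmetry means $\omega(1/x;b,a)=-\omega(x;a,b)$. Since $v'\ne0$, Taylor expansion shows that $\theta$ and $\vartheta$ both restrict to $(x-1)/(b-a)$ on the exceptional divisor $\cal E$ of the blow-up of $\{x=1,\ a=b\}$. The field $K^Y$ of first integrals of $Y$ is algebraic over $\C(a,\theta)$. So restriction embeds it in $\C({\cal E})$, onto which $\C(a,\theta)$ already maps. Thus $K^Y=\C(a,\theta)$, and likewise $K^X=\C(b,\vartheta)$.

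The field $X$ preserves $K^Y$. Specialise $b$ to a generic constant. Then $\vartheta$ is a non-constant first integral of $X$ that is algebraic over $\C(a,\theta)$, so the coefficients of its minimal polynomial are first integrals and are not all constant. Therefore $K^X\cap K^Y$ has transcendence degree one. By the L\"uroth--Gordan theorem it is $\C(\lambda)$ for some $\lambda$, and it is algebraically closed in $K$. Restriction to $\cal E$ shows that $\lambda=\Lambda(a,\theta)=\Lambda(b,\vartheta)$ with the same function $\Lambda$. The generic fibre $\cX$ of $\Lambda$ is geometrically irreducible, and $K_1=\C(a,b,\theta,\vartheta)$ is the function field of $\cX\times\cX$ over $\C(\lambda)$.

The norm of $x$ over $K_1$, divided by $x^{[K:K_1]}$, is annihilated by $X$ and $Y$. So a power of $x$ lies in $K_1$, and $K_1=\C(a,b)(z)$ with $z=x^d$ for some $d$. (In this proof $z$ has this meaning.) For $\zeta\in\mu_d$, the difference $\Omega(\zeta x)-\Omega(x)$ lies in $\C(\lambda)\subset K_1$. Summing over the iterates of $\zeta$ shows that it is zero, so $\Omega\in K_1$.

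On $\cX\times\cX$, the derivatives of $\log z$ and of $\Omega$ along each factor depend on that factor only, and $z=1$, $\Omega=0$ on the diagonal. Hence, over the algebraic closure of $\C(\lambda)$,
\[
z=Z(s_1)/Z(s_2),\qquad \Omega=H(s_1)-H(s_2).
\]

\emph{Step 3: the fibre at infinity.} The functions $\theta,\vartheta$ are finite at $x=\infty$. So this divisor is invariant under $X$ and $Y$, and $\lambda$ is constant on it. Choose $\lambda$ to have a pole there.

Let $\theta^{(i)}(a)$ be the Puiseux solutions of $\Lambda(a,\theta)=\lambda$ at $\lambda=\infty$, and let $o_i$ be the order of $Z$ on $\theta^{(i)}$. For generic $a,b$, the points of the $z$-line over $\lambda=\infty$ are the monodromy orbits of pairs $(\theta^{(i)}(a),\theta^{(j)}(b))$. The order of $z$ on such a pair is $o_i-o_j$. As $z$ has a single pole, the pairs with $o_i<o_j$ form a single orbit. It follows that there are exactly two cycles $P_+,P_-$, and that their lengths $\alpha_0,\beta_0$ are coprime. We label them so that $z=\infty$ is $P_+\times P_-$. Then $z=0$ is $P_-\times P_+$.

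On $P_+\times P_+$ the function $z$ takes $\alpha_0$ distinct values $c_i(a)/c_j(b)$, where $c_i$ is the leading coefficient of $Z(\theta^{(i)})$. These values are unchanged when the monodromy acts on both indices. So the monodromy multiplies all $c_i$ by one $\alpha_0$-th root of unity, and the values are the roots of $z^{\alpha_0}=A_b/A_a$ for a rational function $A$. Likewise $P_-\times P_-$ is given by $z^{\beta_0}=B_a/B_b$. Put $\alpha=d\alpha_0$ and $\beta=d\beta_0$.

\emph{Step 4: explicit form.} Let $\theta_\pm(a)$ be the value of $\theta$ at $P_\pm$, and put $\kappa=(\theta-\theta_-)/(\theta-\theta_+)$. Step 3 gives all zeros and poles of $\kappa$ on the $z$-line, so
\[
\kappa=c(a,b)\,\frac{x^\alpha(B_bx^\beta-B_a)}{A_ax^\alpha-A_b}=c(a,b)\,p^N,
\]
with $p^N$ as in \eqref{qN}. The divisor $x^\beta=B_a/B_b$ is $Y$-invariant, and $\vartheta=\theta_-(b)$ on it. Hence $\beta\theta_-=-B'/B$. At $x=\infty$ we also have $\vartheta=\theta_-(b)$, so there $Y\log\kappa=0$ reduces to $\partial_bc=0$. Thus $Y(p^N)=0$, and by skew-symmetry $X(q^N)=0$.

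So $X,Y$ have the form given in Section \ref{s3}, and $L^{N_0}$ is a common first integral. As a function of $\kappa$ it has the same poles as $\lambda$, so we may take $\lambda=L^{N_0}$.

\emph{Step 5: the dispersion laws.} Since $\Omega$ is finite on $P_+\times P_+$ and $P_-\times P_-$, the polar part of $H(\theta^{(i)}(a))$ depends only on the cycle containing $i$, and not on $a$. The difference of the two polar parts is invariant under monodromy, so it is a polynomial $\sum c_j\lambda^j$ with constant coefficients. This means that $\Omega=\sum c_j\Omega_j$. The leading coefficient of $\omega$ is a polynomial in $a,b$, so $A$ and $B$ are polynomials.

The function $D\omega(1;a,b)$ is symmetric in $a,b$, and hence differs from $v(a)$. Therefore $\theta=0$ at $x=1$. By the formula for $\theta$ and \eqref{qN}, this says $A'_a(B_a-B_b)=B'_a(A_a-A_b)$. So $1,A,B$ are linearly dependent, and $A,B$ are not both constant because $\theta\neq0$. Finally, on skew-symmetric elements $T$ acts as $x\mapsto1/x$ up to sign, which exchanges $(A,\alpha)$ and $(B,\beta)$. This gives type I or type II.
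\end{proof}

\section{Quadratic terms and uniqueness}\label{s5}
Fix spectral data. An \emph{admissible pair} consists of a regular $f$ and a symmetry $g$ whose dispersion laws are linearly independent elements of $\cV$. Skew-symmetry is not assumed in this section. By Lemma \ref{basic}, any basis of $\C f+\C g$ is again an admissible pair.

\begin{Lem}\label{gcd}
For an admissible pair, $\gcd(G_2^\omega,G_2^\Omega)=R$, and $G_l^\omega,G_l^\Omega$ are coprime for $l\ge3$.
\end{Lem}
\begin{proof}
Let $l=2$. By Proposition \ref{symb}, $R$ divides both. It is a simple factor of $G_2^\omega$, because $\partial_xG_2^\omega\ne0$ at $x=1$, $a=b$.

Let $P$ be another irreducible common factor. It depends on $x$ or $y$, since the coefficients of $x^n$, $y^n$ and $z^n$ in $G_2^\omega$ have no common factor. It is not a function of $(x;a,b)$ alone, since otherwise it would divide $(A_ax^\alpha)^i-A_b^i$ and $(B_ax^{-\beta})^{i'}-B_b^{i'}$ for some $i,i'\ge1$ (take the coefficients of $y^{\pm n}$), and these are coprime. The same holds for $(y;b,c)$ and $(z;a,c)$, because $G_2^\omega$ is cyclically symmetric in the three arguments. So at a generic point of $P=0$, the triple $(a,b,c)$ and each of the three arguments are generic.

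At such a point, some nonzero combination $\Xi$ of $\omega$ and $\Omega$ has $dG_2^\Xi=0$. The $x$- and $y$-derivatives show that $D\Xi$ takes one value $\delta$ at all three arguments. By \eqref{wh}, the $a$-derivative is
\[
\bigl(\theta_1(z;a,c)-\theta_1(x;a,b)\bigr)\bigl(\delta-v_\Xi(a)\bigr).
\]
The first factor is nonzero: otherwise the two values of $p^N$ agree and the point lies on $R=0$. So $v_\Xi(a)=\delta$, and cyclically $v_\Xi(a)=v_\Xi(b)=v_\Xi(c)$. Thus three generic points of the plane curve $(v,v_\Omega)$ are collinear. Then a nonzero element of $\cV$ has constant speed, a contradiction.

Let $l\ge3$ and $0<i<l$. A common irreducible factor divides the Jacobian of $G_l^\omega,G_l^\Omega$ with respect to $\partial_{a_i}$ and $x_i\partial_{x_i}-x_{i+1}\partial_{x_{i+1}}$. This Jacobian involves only $\xi=(x_i;a_{i-1},a_i)$ and $\xi'=(x_{i+1};a_i,a_{i+1})$. By \eqref{wh} it is a nonzero multiple of $(\theta_2(\xi)-\theta_1(\xi'))(U'(\xi)-U(\xi'))$, so it is nonzero by Lemma \ref{basic}. Taking $i=1,2$, we see that the factor involves only $x_2,a_1,a_2$. But the coefficient of $x_1^nx_3^n$ in $G_l^\omega$ is a monomial times a polynomial in $a_0,a_l$. So there is no such factor.
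\end{proof}

By \eqref{br} and Lemma \ref{gcd}, $Q=R\hat f_2/G_2^\omega=R\hat g_2/G_2^\Omega$ is a Laurent polynomial. By \eqref{dd},
\begin{equation}\label{Q1}
Q|_{x=1}=R|_{x=1}/(a-b).
\end{equation}
Let $\cG$ be the curve $A_ax^\alpha=A_b$, $B_ax^{-\beta}=B_b$, of which we consider only points with generic $a$. It is the image of $\{\pi_1=\pi_2\}\subset\cC\times\cC$. Define
\[
\Sigma=\{(x;a,b)\in\cG:\ Q(x,y;a,b,c)=0\text{ for all }y,c\}.
\]
By \eqref{Q1}, \emph{a point $(1;a,b)\in\cG$ lies in $\Sigma$ if and only if $b\ne a$}. Let $\rho=Q/Q_0$ on $\cC^3$. Applying \eqref{Q1} to $Q$ and to $Q_0$ gives $\rho_{112}=\varphi'(a)$. By a \emph{line} in $\cC\times\cC$ we mean a fibre of one of the two projections.

\begin{Lem}\label{coc}
There is a rational function $\Phi$ on $\cC\times\cC$ with $\rho_{123}=\Phi_{12}\Phi_{23}/\Phi_{13}$. Apart from lines, its divisor is the reduced preimage of $\Sigma$.
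\end{Lem}
\begin{proof}
On $\cC^4$ both $G_3^\omega$ and $G_3^\Omega$ vanish. Writing $f_{123}$ for $\hat f_2(s_1,s_2,s_3)$, the third symbol of $[f,g]=0$ becomes
\[
(g_{134}f_{123}-f_{134}g_{123})+(g_{124}f_{234}-f_{124}g_{234})=0 .
\]
The same identity holds for the combinations of flows \eqref{base} with $\epsilon=1$ that have dispersion laws $\omega$ and $\Omega$. On $\cC^3$, our second symbols are $\rho$ times theirs.

The first bracket is not zero. Otherwise $g_{123}/f_{123}$ would be independent of $s_2$, whereas its values at $s_2=s_1$ and $s_2=s_3$ are $U$ and $U'$. Comparing the two identities therefore gives $\rho_{123}\rho_{134}=\rho_{124}\rho_{234}$. Put $\Phi_{12}=\rho_{124}$ for a fixed generic $s_4$.

Let $\Gamma$ be an irreducible curve that is not a line. The function $Q=\rho Q_0$ is regular on $\cC^3$. By \eqref{Q0}, its order along $(s_1,s_2)\in\Gamma$ is ${\rm ord}_\Gamma\Phi$, and its order along $(s_1,s_3)\in\Gamma$ is ${\rm ord}_\Gamma(\pi_1-\pi_2)-{\rm ord}_\Gamma\Phi$. Both are non-negative and $\pi_1=\pi_2$ is reduced, which proves the claim.
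\end{proof}

The next statement plays the part of the uniqueness propositions in \cite{MNW,NW}.

\begin{Pro}\label{rigid}
If admissible pairs $(f,g)$ and $(\tilde f,\tilde g)$ have the same spectral data and the same $\Sigma$, then all four elements commute.
\end{Pro}
\begin{proof}
The divisor of $\Phi/\tilde\Phi$ consists of lines, so this ratio is a function of $s_1$ times a function of $s_2$. Then $\rho/\tilde\rho$ depends on $s_2$ only, and it equals $1$ at $s_1=s_2$. Hence $R$ divides $Q-\tilde Q$.

We show by induction on $l\ge2$ that the $l$-th symbols of all brackets between the two spans vanish. By linearity it suffices to treat the symbol $c_l$ of $[f,\tilde f]$ when $\omega,\tilde\omega$ are independent.

We claim that $G_l^\omega G_l^{\tilde\omega}$ divides $c_l$. For $l=2$ we have $c_2=G_2^\omega G_2^{\tilde\omega}(Q-\tilde Q)/R$. For $l\ge3$, the identity $[f,[g,\tilde f]]=[g,[f,\tilde f]]$ and the induction hypothesis show that $G_l^\omega$ divides $G_l^\Omega c_l$, hence $c_l$. The same holds for $G_l^{\tilde\omega}$. These two polynomials are coprime, because the proof of Lemma \ref{gcd} uses only the dispersion laws and so applies to combinations of the flows \eqref{base}.

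The exponents of each $x_j$ in $c_l$ lie in $[-n-\tilde n,n+\tilde n]$, so the quotient is independent of all $x_j$. At $x_1=1$ the symbol $c_l$ vanishes by \eqref{dd}, while $G_l^\omega G_l^{\tilde\omega}$ does not. Hence $c_l=0$.
\end{proof}

The reversal $(x,y;a,b,c)\mapsto(1/y,1/x;c,b,a)$ multiplies both $R$ and $Q_0|_{\cC^3}$ by $-z^{\beta-\alpha}$. So the pair $(-\cT f,-\cT g)$, which has the same dispersion laws as $(f,g)$, has the function $\rho_{321}$ and the set $\Sigma^{-1}$. Here $(x;a,b)^{-1}=(1/x;b,a)$. By Proposition \ref{rigid} and Lemma \ref{basic}, \emph{$f$ is skew-symmetric if and only if $\Sigma=\Sigma^{-1}$, and then $\rho_{123}=\rho_{321}$}.

\section{Classification of integrable nonabelian D$\Delta$Es}\label{s6}
We consider equations \eqref{eq} with $f\in\A$ and arbitrary $n\ge1$, under three conditions.
\begin{enumerate}
\item[(i)] For some $c\in\C$, the linear part of $f(u+c)$ contains $u_n$.
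\item[(ii)] Skew-symmetry: $\cT f=-f$.
\item[(iii)] Genuine nonlinearity: $v(a)=\sum_i i\,\partial_{u_i}f(a,\dots,a)$ is not constant.
\end{enumerate}
Such an $f$ is regular. As in \cite{NW}, equations are \emph{equivalent} if they are related by $T$, affine changes of $u$ and scalings of $t$. To \emph{stretch} an equation is to replace each $u_i$ by $u_{ei}$ for a fixed $e\ge1$.

\begin{The}\label{main}
Let $f$ satisfy {\rm(i)--(iii)}. Then $f$ has a symmetry not proportional to $f$ if and only if it is integrable. This happens if and only if, up to equivalence, one of the following holds.

{\rm 1.} $f$ is a linear combination of the flows obtained from a hierarchy \eqref{base} by one of the substitutions below. Here $\alpha,\beta\ge1$ are the exponents of $\cL$, $\epsilon=\pm1$ and $e\ge1$.
\begin{itemize}
\item[\rm(a)] Type I, $w=P(S)u$, where $P$ is a self-reciprocal divisor of $S^\beta-\epsilon$ with $P(1)\ne0$.
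\item[\rm(b)] Type I, $w=uu_e\cdots u_{\alpha-e}$, where $e\mid\alpha$.
\item[\rm(c)] Type I, $w=\gamma\,uu_e\cdots u_{\alpha-e}-u_{-\beta}u_{e-\beta}\cdots u_{\alpha-e}$, where $e\mid\alpha+\beta$, and $\gamma=0$ unless $\epsilon=1$ and $e\mid\alpha$.
\item[\rm(d)] Type II, $w=uu_e\cdots u_{\alpha-e}$, where $e\mid\alpha$.
\end{itemize}

{\rm 2.} $f$ is a symmetry of a stretched version of one of the equations
\begin{align}
u_t={}&(uu_{-1}+1)(uu_1+1)u_2-u_{-2}(u_{-1}u+1)(u_1u+1),\label{E1}\\
u_t={}&(u^2+1)(u_1^2+1)u_2-u_{-2}(u_{-1}^2+1)(u^2+1)-(u^2+1)u_1uu_1\nonumber\\
&+u_{-1}uu_{-1}(u^2+1)+uu_{-1}(u^2+1)u_1-u_{-1}(u^2+1)u_1u .\label{E2}
\end{align}
Every nonzero combination in case {\rm 1} satisfies {\rm(i)--(iii)}.
\end{The}

\subsection{Proof of integrability}
Equations \eqref{E1} and \eqref{E2} are ${\rm _1T_2}$ and ${\rm _{11}V'_2}$ (with parameter $\sqrt{-1}$) in the list of \cite{NW}. We quote from there that they are integrable. Their symmetries commute with each other by Lemma \ref{basic}, since a bracket has zero dispersion law. This settles case 2.

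In (a) the flows are $u_t=\frac{\epsilon-S^{-\beta}}{P(S)}K_1$. In (b) and (d) they are $u_t=uS^e(V)-Vu$, and \eqref{base} follows by telescoping.

In (c) put $u=\tau\tau_e^{-1}$ with free invertible $\tau_i$. The substitution says that $\cL(C\tau)=\gamma C\tau$. Put $\tau_t=-\tilde V\tau$, where $\tilde V=\sum_{i\le0}K_i\tau_{iN}\tau^{-1}$ is a polynomial in the $u_i$. Then $u_t=uS^e(\tilde V)-\tilde Vu$ and $(C\tau)_t=(M-\cL^J)C\tau$. Differentiating the eigenvalue equation gives $\cL_tC\tau=[M,\cL]C\tau$. Both operators are multiples of $\sigma_1S^\alpha$, so they are equal.

Write any of these substitutions as $w=W(u)$, and let $f$ be the lift of a flow $f^0$. Then $f$ vanishes on constants and has dispersion law $\Omega_j$. The bracket of two lifts annihilates $W$, so its lowest symbol is zero and the lifts commute. The Fr\'echet derivative of $\cD_fW=f^0(W)$ shows that $f$ has the order of $f^0$, because $\A\otimes\A^{\rm op}$ has no zero divisors. So all nonzero combinations of the flows are regular and integrable.

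It remains to find $\Sigma$; here $\alpha,\beta$ again refer to the data. The second symbol of $\cD_fW=f^0(W)$ gives, on $\cC^3$,
\[
Q_f\,\hat W_1(z;a,c)=Q_{f^0}\,\hat W_1(x;a,b)\,\hat W_1(y;b,c).
\]
So $\Sigma$ is the union of the set $\Sigma_0$ for $f^0$ and the zeros of $\hat W_1$ on $\cG$. In (a), $\hat W_1=P(x)$. In (b)--(d), each monomial of $W$ of degree $i$ contributes a multiple of $((ax^e)^i-b^i)/(ax^e-b)$, so $\hat W_1\ne0$ at generic points with $b=ax^e$.

For $\epsilon=1$ we have $\Sigma_0=\emptyset$, and the numerator of $\hat W_1$ in (b)--(d) vanishes on $\cG$. Thus
\begin{equation}\label{S+}
\Sigma=\{P(x)=0\}\ \text{ in (a)},\qquad \Sigma=\{b\ne ax^e\}\ \text{ in (b)--(d)}.
\end{equation}

For $\epsilon=-1$, the polynomial square roots of $A$ and $B$ define two signs on $\cG$:
\[
\varsigma_1=x^{\alpha/2}\sqrt{A_a}/\sqrt{A_b},\qquad \varsigma_2=x^{-\beta/2}\sqrt{B_a}/\sqrt{B_b}.
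\]
The function $I$ takes values in $\C[\sigma_1\sigma_2]\cong\C\oplus\C$. By \eqref{QI}, $\Sigma_0$ is the zero set on $\cG$ of either component of $I$. In type I, $I_{12}$ is proportional to $\cL_1\sigma_1+\sigma_1\cL_2$, and in type II to $(\cL_1+\cL_2)\cL_2$. Hence $\Sigma_0=\{\varsigma_1=-1,\ \varsigma_2=1\}$ in type I, and $\Sigma_0=\{\varsigma_1=\varsigma_2=-1\}$ in type II. Thus
\begin{equation}\label{S-}
\Sigma=\Sigma_0\cup\{P(x)=0\}\ \text{ in (a)},\qquad
\Sigma=\Sigma_0\cup\{(ax^e/b)^{k/2}=1,\ b\ne ax^e\}\ \text{ in (b)--(d)}.
\end{equation}
In all cases $\Sigma=\Sigma^{-1}$, so the flows are skew-symmetric.\hfill$\square$

\subsection{Proof of the classification}
Let $f$ have a symmetry $g\notin\C f$. By Theorem \ref{disp}, we may assume that $(f,g)$ is an admissible pair. We show that its data and its set $\Sigma$ are those of a listed hierarchy. Then $f$ commutes with that hierarchy by Proposition \ref{rigid}. In case 1 it equals the combination of flows with the same dispersion law, by Lemma \ref{basic}.

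\medskip\noindent\emph{Step 1: multiplicities.} The function $\Psi_{12}=\Phi_{12}\Phi_{21}=\varphi'(a)\rho_{121}$ is a rational function of $(x;a,b)$. It satisfies
\begin{equation}\label{Psi}
\Psi_{12}=\Psi_{21},\qquad \Psi_{11}=\varphi'(a)^2,\qquad Q^2\Psi_{13}=Q_0^2\Psi_{12}\Psi_{23}.
\end{equation}
Consider a prime divisor of $\Psi$ in the space of $(x;a,b)$ on which $\lambda$ is not constant. By Lemma \ref{coc} it comes from a line $s_1=s$ or $s_2=s$, and by symmetry these two lines have the same order. The other components of $\pi_1=\pi_2$ meet the diagonal only at critical points of $\pi$, where $\beta A'B+\alpha AB'=0$. So $\Psi_{11}=\varphi'(a)^2$ forces $a(s)\in\C$. Therefore
\[
\Psi=\varpi(a)\varpi(b)\Psi^0,
\]
where $\varpi$ is rational and $\Psi^0$ is a product of powers of $x$ and of irreducible polynomials that involve $x$ and define components of level sets of $\lambda$.

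By \eqref{qN}, for generic $a,b$ the points $x\in\C^*$ of these level sets are the ratios $p/q$. Here $p$ and $q$ are roots, over $a$ and over $b$, of one of the following equations, which we call \emph{fibres} $F$:
\[
L=\ell\ne0\ \ (\mu_d),\qquad F_0:\ L=0\ \ (\mu_N),\qquad F_+:\ Ap^\alpha=1\ \ (\mu_\alpha),\qquad F_-:\ Bp^{-\beta}=1\ \ (\mu_\beta).
\]
We take one $\ell$ for each value of $\lambda=\ell^{N_0}$. The pair $(p,q)$ is unique up to the group $\mu_F$ shown in brackets. One fibre has constant roots, and we call it \emph{exceptional}. It is $F_-$ in type I and $L=\gamma$ in type II.

Let $2m(p,q)$ be the order of $\Psi$ at $x=p/q$. The function $m$ is symmetric and $\mu_F$-invariant, and it depends only on the irreducible components of $F$ that contain $(a,p)$ and $(b,q)$.

For generic $a,b,c$, three roots $p,q,r$ determine a branch of the curve $R=0$. Each of $x,y,z$ is a local parameter on it, since the three covers of the $\lambda$-line have equal ramification there. By \eqref{Q0}, $Q_0$ has a simple zero on this branch if $q$ is a constant root, and no zero otherwise. Since $Q$ is regular, \eqref{Psi} gives
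\begin{equation}\label{tri}
m(p,q)+m(q,r)-m(p,r)\in\begin{cases}\Z_{\ge0}&\text{if $q$ is not constant},\\ \Z_{\ge-1}&\text{if $q$ is constant}.\end{cases}
\end{equation}

Next let $\xi=(x;a,b)\in\cG$. By Lemma \ref{coc}, the order of $\Psi$ along the corresponding curve in $\cC\times\cC$ is $2\cdot{\bf1}_\Sigma(\xi)$. We can also compute this order by moving $s_2$ with $s_1$ fixed. The factor of $\Psi^0$ attached to roots $(p',q')$ vanishes at $\xi$ exactly when $q'=p'/x$. The zero is simple, because $-d\log q/db=\theta$ is a M\"obius function of $q^N$ and so differs between $\cC$ and $F$. Hence
\begin{equation}\label{sum}
{\bf1}_\Sigma(\xi)=\sum_F\nu_F(\xi),\qquad \nu_F(\xi)=\sum_{p\bmod\mu_F}m(p,p/x).
\end{equation}

\medskip\noindent\emph{Step 2: first consequences.} By \eqref{tri}, $m(p,p)\ge0$ for a non-constant root. The same holds for a constant root, because $Q$ vanishes at $x=y=1$ by \eqref{Q1}. As $(1;a,a)\notin\Sigma$, \eqref{sum} gives $m(p,p)=0$. Taking $r=p$ in \eqref{tri}, we get $m\ge0$, except that only $m\ge-\frac12$ is known when both roots are constant. So $m$ is a pseudometric on each non-exceptional fibre.

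By \eqref{tri}, $2m(p,q)\equiv\varepsilon(p)+\varepsilon(q)\pmod2$ for some function $\varepsilon$. A generator of $\mu_F$ either preserves $\varepsilon$ or changes it at every root. In the second case we call $F$ \emph{twisted}; then $|\mu_F|$ is even.

In type II, the non-constant roots of a fibre $L=\ell$ satisfy $\varphi(a)=(\ell-\gamma p^{-\beta})/\chi(p)$. The right side has a simple pole, so these roots form a single component. Thus $m=0$ on such a fibre unless it is exceptional.

In both types it follows that the contribution $\nu_*$ of the exceptional fibre to \eqref{sum} depends only on $x$, and that $\nu_*(1)=0$ and $\nu_*\ge-\frac12$. For each value of $x$ that occurs, $\cG$ has $k$ points with given $x$ and $a$.

The remaining fibres have the form $\varphi(a)=\psi(\eta)$, where $\eta=1/p$ (but $\eta=p$ for $F_-$) and
\[
\psi=\eta^\alpha\ \ (F_+),\qquad \psi=\gamma-\eta^\beta\ \ (F_-,\text{ type II}),\qquad \psi=\ell\eta^\alpha-\eta^N\ \ (L=\ell,\text{ type I}).
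\]
Put $\delta=\deg\psi/|\mu_F|$. Then $\delta=N_0$ for the fibres $L=\ell\ne0$. Otherwise $\delta=1$, and we call $F$ \emph{cyclic}.

Label the branches $a_i$ of $\varphi(a)=w$ and $\eta_j$ of $\psi(\eta)=w$ so that a loop around $w=\infty$ raises both labels by one. A generator of $\mu_F$ acts by $j\mapsto j+\delta$. The component through $(a_i,\eta_j)$ depends only on $j-i$. So the roots over $a_0$ give a pseudometric $m(j,j')$ on $\Z$. It is invariant under translation by $\delta$, and it vanishes if $j\equiv j'$ modulo $k$ or modulo $\deg\psi$. At $\xi=(1;a_0,a_i)$, \eqref{sum} becomes
\begin{equation}\label{nu}
\nu_F(i)=\sum_{j=0}^{\delta-1}m(j,j+i),\qquad \sum_F\nu_F(i)=1\quad\text{for }i\not\equiv0\bmod k .
\end{equation}
Each $\nu_F$ is subadditive. It takes a non-integer value exactly when $F$ is twisted and $i$ is odd. If $\nu_F(1)=0$, then $m=0$ on $F$.

We shall use the following observation.
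\begin{itemize}
\item[$(*)$] Suppose that $\delta\mid k$, $k\mid\deg\psi$, and $m(0,j)>0$ for all $j\not\equiv0\bmod k$. Put $e=\deg\psi/k$. Then the roots $\eta_j$ with $j\in k\Z$ form the set $\mu_e\eta_0$, which is Galois stable over $\C(a)$. So $\eta_0^e$ is a polynomial in $a$, of degree one by its growth. After an affine change of $u$ we have $\eta_0^e=a$ and $\varphi=\psi(a^{1/e})$.
\end{itemize}

If $k=1$, only the exceptional fibre contributes. In type I, $\Sigma$ is then a subset of $\mu_\beta\setminus\{1\}$ closed under inversion, which is (a) with $\epsilon=1$. In type II, $\Sigma=\emptyset$ by Step 5, which is (d) with $e=\alpha$.

Now let $k>1$. By \eqref{nu} with $i=1$, apart from the exceptional fibre either one untwisted fibre contributes or two twisted fibres do.

\medskip\noindent\emph{Step 3: one untwisted fibre $F$.} Applying $T$, we may assume $F\ne F_-$. We have $\nu_F(i)=1$ for $i\not\equiv0\bmod k$, so $k\mid\deg\psi$. We claim that $\delta\mid k$ and that, after a shift of the labels $j$,
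\begin{equation}\label{metric}
m(j,j')=\begin{cases}0&\text{if }j,j'\notin\delta\Z,\\ \frac12&\text{if exactly one of them is in }\delta\Z,\\ 1&\text{if both are in $\delta\Z$ and }j\not\equiv j'\bmod k.\end{cases}
\end{equation}
For cyclic $F$ this is clear, so let $\delta=N_0\ge2$. The lengths $l_j=m(j,j+1)$ add up to $1$ over a period $\delta$. Two consecutive lengths are positive. Indeed, for $k=2$ all lengths are equal. For $k>2$ we would otherwise have $\nu_F(2)\ge\sum|l_j-l_{j+1}|=2$. So we may take $l_{-1}=l_0=\frac12$, with the other lengths in the period zero.

If $\delta\ge3$, this pattern has least period $\delta$, so $\delta\mid k$. Then $1=\nu_F(2)=\frac12+m(-1,1)+\frac12$. Hence all labels outside $\delta\Z$ are at distance zero from each other, and \eqref{metric} follows from \eqref{nu}.

If $\delta=2$, then $2m(0,i)\equiv i\pmod 2$, so $k$ is even. For even $i\not\equiv0\bmod k$, the integers $m(0,i)$ and $m(1,1+i)$ add up to $1$. Their zero sets are two subgroups that cover $2\Z/k\Z$, so one of them is the whole group. After a shift of labels it is the second, and \eqref{metric} follows.

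Now $(*)$ gives $\varphi=\psi(a^{1/e})$, where $e\mid d$ if $\delta=N_0$. By \eqref{metric}, $\nu_F(\xi)=0$ if $b=ax^e$, and $\nu_F(\xi)=1$ otherwise. For each $x$ the value $1$ occurs, so $\nu_*=0$. We obtain \eqref{S+} for (b), (c) or (d), with $\epsilon=1$.

\medskip\noindent\emph{Step 4: two twisted fibres $F,F'$.} Here $k$ is even, and $\nu_F(i)=\nu_{F'}(i)=\frac12$ for odd $i$. On $2\Z/k\Z$, the zero sets of $\nu_F$ and $\nu_{F'}$ are subgroups covering the group. So we may assume that $\nu_{F'}(i)=0$ and $\nu_F(i)=1$ for even $i\not\equiv0\bmod k$.

A twisted fibre with $\delta=N_0$ has $\nu(N_0)\ge N_0/2$, which forces $N_0=2$ and $\nu(2)=1$. Hence $F'$ is cyclic. Its even-numbered roots form a Galois stable set, so $\eta^{(\deg\psi)/2}$ is a polynomial in $a$ on each component.

\emph{Suppose that $F$ is cyclic.} In type II we may take $F=F_+$. By $(*)$, $\varphi=\pm a^k$. In type I the two fibres are $F_+$ and $F_0$. In type II they are $F_+$ and $F_-$, and $\gamma-\varphi$ is a square, so $\gamma=0$. In both types $\alpha$ and $\beta$ are even.

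Attach the signs $\varsigma_1$, $\varsigma_1\varsigma_2$, $\varsigma_2$ to the fibres $F_+$, $F_0$, $F_-$ respectively. Then $\varsigma_F=(ax^e/b)^{k/2}$, and $\varsigma_*=\varsigma_F\varsigma_{F'}$ depends only on $x$. Writing $[\,\cdot\,]$ for the indicator of a condition, we have
\[
\nu_{F'}=\tfrac12[\varsigma_{F'}=-1],\qquad \nu_F=\tfrac12[\varsigma_F=-1]+[\varsigma_F=1,\ b\ne ax^e].
\]
Put $\nu'(x)=\nu_*+\frac12[\varsigma_*=-1]$. Then
\[
{\bf1}_\Sigma=[\varsigma_F=\varsigma_{F'}=-1]+[\varsigma_F=1,\ b\ne ax^e]+\nu'(x),
\]
so $\nu'$ is an integer, and $\nu'\ge0$ because $\nu_*\ge-\frac12$. The first term is the indicator of $\Sigma_0$.

Letting $b$ vary with $x$ fixed, we see that $\nu'(x)=0$ unless $k=2$ and $\varsigma_*=-1$. In type I, the remaining freedom is a set of roots of $x^{\beta/2}+1$ closed under inversion. In type II, $\nu'=0$ by Step 5. We obtain \eqref{S-} for one of (a)--(d), with $\epsilon=-1$.

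\emph{Suppose that $F$ is not cyclic.} Then the data are of type I, $\alpha=\beta=d$ is even, and $m(j,j+2)=\frac12$ for all $j$. Since $\nu_F(1)=\frac12$, we may assume $m(0,1)=0$. Then $\nu_F(4)=2m(0,4)$ is even, hence zero, and so $k=4$.

The functions $Z_j=\eta_j^{d/2}$, $j\in\Z/4\Z$, are the roots of $\ell Z^2-Z^4=\varphi$, with $Z_{j+2}=-Z_j$. The pair $\{Z_0,Z_1\}$ is Galois stable. So $Z_0+Z_1$ is a polynomial, of degree one by its growth, and we may take it to be $a$. As $Z_0^2+Z_1^2=\ell$, we get
\[
\varphi=Z_0^2Z_1^2=\tfrac14(a^2-\ell)^2 .
\]
The pairing of the roots is determined by $\varphi$, since $(Z_0-Z_1)^2=2\ell-a^2$ is not a square. So $\varphi$ determines $\nu_F$. There are two choices for $F'$, namely $F_+$ and $F_0$. For fixed $x$, the function $\nu_F$ takes the values $0$ and $1$ at two points $a_i$ with labels of equal parity, where $\nu_{F'}$ takes equal values. Hence \eqref{sum} determines $\nu_*$, and at most two sets $\Sigma$ are possible.

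Rescale so that $\varphi=(a^2+1)^2$. Equations \eqref{E1} and \eqref{E2}, stretched by $d/2$, both have the dispersion law
\[
(a^2+1)^2(x^d-1)+(b^2+1)^2(1-x^{-d}),
\]
which is $\Omega_1$ for these data. This $\varphi$ occurs in no other case of Steps 3 and 4, so both equations belong to the present case. They are distinct and have the same dispersion law, so they do not commute by Lemma \ref{basic}. By Proposition \ref{rigid} their sets $\Sigma$ differ, and so they realise both possibilities.

\medskip\noindent\emph{Step 5: the exceptional fibre in type II.} It remains to show that $\nu_*\le0$ when $k=1$, and also when $k=2$ in the cyclic case of Step 4.

Let $\gamma\ne0$, so that $k=1$ and $\nu_*\in\{0,1\}$. Suppose $\nu_*\not\equiv0$. Then, by \eqref{tri}, $m$ is positive between the root $1$ and the non-constant roots. One of the latter tends to $1$ at the point $a_*$ where $\varphi=\gamma\beta/N$. So the Laurent polynomial $\Psi^0$ vanishes at $(1;a_*,a_*)$. As $\Psi_{11}$ is a nonzero constant, $\varpi$ has a pole at $a_*$. By \eqref{Psi} and \eqref{Q0}, $Q$ then has a pole on $\cC^3$ along $b=a_*$, which is impossible.

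Let $\gamma=0$ and $\varphi=a^k$. Then $\Psi^0$ is a function of $x$ alone for $k=1$. For $k=2$ it is such a function times $(ax^{\alpha/2}+b)(ax^{-\beta/2}+b)$. In both cases $\Psi_{11}=\varphi'(a)^2$ shows that $\varpi$ is constant. Suppose that $\nu_*(\zeta)>0$ for some $\zeta\in\mu_N$. A generic point with $b=0$ and $z=\zeta$ lies on $R=0$. There $\Psi_{13}=0$, while $Q_0$, $\Psi_{12}$ and $\Psi_{23}$ are finite and nonzero. This contradicts \eqref{Psi}.\hfill$\square$

\subsection{Comparison with known equations}
The first flow in case 1 has $n={\rm lcm}(\alpha,\beta)$ for $\epsilon=1$ and $n=2\,{\rm lcm}(\alpha,\beta)$ for $\epsilon=-1$, where $\alpha,\beta$ are the exponents of $\cL$. Some hierarchies are listed more than once.

For $n\le3$ we recover the lists of \cite{NW}. For example, when $n=3$ the exponents $(3,3)$ give their eight equations of Volterra type, and the exponents $(3,1)$ and $(1,3)$ give their ten equations of Bogoyavlensky type. For $\epsilon=-1$ and $\alpha=\beta=1$, we obtain ${\rm _8V'_2}$ and ${\rm _9V'_2}$ from (a), the homogeneous case of ${\rm _{11}V'_2}$ from (c), and ${\rm _{10}V'_2}$ from (d). The equation in the Introduction is (a) with exponents $(1,5)$.

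Casati and Wang \cite{CW} asked whether the discrete Sawada--Kotera equations of Adler and Postnikov \cite{AP} have nonabelian versions. We can answer this for skew-symmetric versions of the same order.

\begin{Cor}
For $n\ge2$, no skew-symmetric equation \eqref{eq} with a symmetry $g\notin\C f$ becomes, for commuting variables,
\[
u_t=u^2(u_1\cdots u_n-u_{-1}\cdots u_{-n})-u(u_1\cdots u_{n-1}-u_{-1}\cdots u_{1-n}).
\]
\end{Cor}
\begin{proof}
Such an equation would be regular, with
\[
\omega(x;a,a)=a^{n+1}\sum_{i=1}^n(x^i-x^{-i})-a^{n-1}\sum_{i=1}^{n-1}(x^i-x^{-i}).
\]
By Theorem \ref{disp}, $\omega=\sum_{i\le j}c_i\Omega_i$ with $c_j\ne0$. The leading term shows that $j$ divides both $n$ and $n+1$, so $j=1$. But by \eqref{qN}, $\Omega_1(x;a,a)$ is a function of $a$ times a function of $x$, and $\omega(x;a,a)$ is not.
\end{proof}

\section{Concluding remarks}
We have classified the skew-symmetric, genuinely nonlinear polynomial D$\Delta$Es with a nontrivial symmetry in all orders, and described their linear terms. The equations of \cite{NW} are the lowest members of four series, apart from \eqref{E1} and \eqref{E2}, whose only higher relatives in this class are their symmetries and stretched versions. The integrability of these two equations is the only result of \cite{NW} used in the proofs.

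We have not treated equations with constant long wave speed, for which the restriction to $\cal E$ in Section \ref{s4} can degenerate. Equations that are not skew-symmetric also remain to be classified. Section \ref{s5} applies to them once their dispersion laws are known to lie in $\cV$, but the multiplicities of Section \ref{s6} need no longer be half-integers, and further series may appear.

\end{document}
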